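# Confining solitons for every trial R-symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth Type IIB backgrounds dual to 4d SCFTs compactified on a circle with general supersymmetric Wilson lines. They exist for every Sasaki-Einstein five-manifold, preserve four supercharges and require no consistent truncation. For toric quivers they fill the whole open simplex of trial R-charges, baryonic directions included. The uplifted Anabalón-Ross soliton is one point of this simplex. We show that the VEV of the R-current is $16\pi\hat a/(27L^3)$, where $\hat a$ is the trial central charge and $L$ is the length of the circle. All the backgrounds have a linear quark potential and a gapped spin-two spectrum.

## 1 Introduction

A 4d $\mathcal N=1$ SCFT on a circle with antiperiodic fermions keeps four supercharges if the circle carries a suitable R-symmetry holonomy [1,2]. The gravity dual of this mechanism is the supersymmetric soliton of Anabalón and Ross [3]. Chatzis, Fatemiabhari, Nunez and Weck lifted it to several infinite families of Type II backgrounds [4,5]. Their Type IIB family contains one confining solution for each Sasaki-Einstein manifold $Y$.

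That solution uses the superconformal R-symmetry. Mixing it with mesonic or baryonic symmetries preserves the same supercharges, so the field theory has a continuous family of such compactifications. Duals for this family are known in special cases. For $Y=S^5$, the STU model gives a line of solutions [6] and the full two-parameter family [7]. The line also lifts to M-theory and Type IIA [8]. For $T^{1,1}/\mathbb Z_2$, an older cohomogeneity-one solution has one extra Kähler parameter [9,10]. As noted in [10], the truncation method does not extend to the mesonic symmetries of $T^{1,1}$ or $Y^{p,q}$.

In this paper we solve the problem in ten dimensions for arbitrary $Y$. The results are the following.

1. There is a smooth soliton for every normalised Reeb vector and every transverse Kähler class on $Y$. At fixed flux and circle size, this gives $\operatorname{rank}T-1+b_2(Y)$ parameters, where $T$ is a maximal torus of automorphisms of $Y$.
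2. For a toric diagram with $d$ vertices, the solitons realise every set of Wilson lines with $\Delta_i>0$ and $\sum_{i=1}^d\Delta_i=2$.
3. The R-current VEV is proportional to the trial central charge $\hat a(\Delta)$. The solution of [4] is its unique maximum in the family.
4. Every member confines external quarks and has a gap in the spin-two sector.

The general metric is given by an existence proof and not in closed form. The Wilson lines, the flux and the current are nevertheless computed exactly. We do not generalise the Type IIA families of [4].

### 1.1 General idea and outline

Lü and Vázquez-Poritz showed how to wrap D3 branes on a circle fibred over a Calabi-Yau threefold [9]; see also [11] for related circle compactifications. Vázquez-Poritz and Zhang observed that the supersymmetric soliton is locally of this type [10].

For general Wilson lines the orbits of the fibre direction do not close, and the threefold does not exist as a space. We therefore work on the smooth seven-manifold $Y\times\mathbb C$ and solve the Calabi-Yau equation transversely to the orbits.

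The analysis adapts the existence theory for asymptotically conical Calabi-Yau manifolds [12–15] and orbifolds [16]. Those theorems do not cover non-closed orbits, so we give a full proof. The idea of working on the total space of a singular fibration appears in [17]. The cohomological quantities we meet are those of Gauntlett, Martelli and Sparks [18].

Section 2 constructs the backgrounds. Section 3 identifies the dual compactifications and computes observables.

## 2 Geometry: new families of backgrounds

Let $Y$ be a compact Sasaki-Einstein five-manifold. Let $C=\mathbb R_{>0}\times Y$ be its cone, with radius $r$, complex structure $I$ and Reeb vector $\xi=I(r\partial_r)$. We set $d^cf=-df\circ I$, so that
$$\eta=d^c\log r,\qquad J_C=\tfrac12d(r^2\eta),\qquad J_Y=\tfrac12d\eta .$$
As supersymmetry requires, we assume that $C$ has a holomorphic three-form $\Omega$ with $J_C^3=\frac{3i}{4}\Omega\wedge\bar\Omega$.

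For a Kähler form $J$ we define $3\alpha\wedge J^2=(\operatorname{tr}_J\alpha)J^3$ and $\nabla_J^2f=\operatorname{tr}_Jdd^cf$. A tensor is $O(r^{-p})$ if its $k$-th derivatives have cone norm bounded by a multiple of $r^{-p-k}$, for every $k$.

We use three standard facts.

- **(F1)** Harmonic two-forms on $Y$ are basic for $\xi$, primitive and of type $(1,1)$ [14,15].
- **(F2)** $H^1(C,\mathcal O)=0$. Indeed, the apex is a rational singularity [13], so it is Cohen-Macaulay of depth three.
- **(F3)** Nonzero eigenvalues of the Laplacian on $\xi$-invariant functions on $Y$ are at least $12$. This is the transverse Kähler Lichnerowicz bound [19].

### 2.1 The local solution

Let $M$ be a seven-manifold with a nowhere vanishing vector field $V$. A form is *basic* if $\iota_V$ and $\mathcal L_V$ annihilate it. Suppose that the local orbit spaces are complex threefolds, with a Kähler form $J$ and a holomorphic volume form $\Omega$ that are global basic forms on $M$. Let $\vartheta$ be a one-form with $\vartheta(V)=1$ and with $\omega=d\vartheta$ basic. Let $H>0$ be a basic function. The ansatz of [9] is
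$$ds^2=H^{-1/2}\left(dx_{1,2}^2+\vartheta^2\right)+H^{1/2}g_J,\qquad F_5=(1+\star)G_5,\qquad G_5=d\left(H^{-1}\mathrm{vol}_{1,2}\wedge\vartheta\right).\tag{2.1}$$
The axio-dilaton is constant and the three-forms vanish. This is a solution with four supercharges if $\omega$ has type $(1,1)$ and
$$J^3=\tfrac{3i}{4}\Omega\wedge\bar\Omega,\qquad \omega\wedge J^2=0,\qquad \nabla^2_JH=-|\omega|^2,\tag{2.2}$$
where $|\omega|^2=\frac12\omega_{mn}\omega^{mn}$.

We recall the check, to fix normalisations and to show that closed orbits are not needed. The transverse Hodge dual of $\omega$ is $*\omega=-J\wedge\omega$. Up to the choice of orientation, $\star G_5$ is therefore
$$\mathcal F=*dH-\vartheta\wedge J\wedge\omega .\tag{2.3}$$
It is closed by the last equation in (2.2).

Use the frame $e^\mu=H^{-1/4}dx^\mu$, $e^3=H^{-1/4}\vartheta$, together with a frame $e^m$ for $H^{1/2}g_J$. With $\mathsf F=H^{-1/4}\omega$ we have
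$$G_5=-d\log H\wedge e^{0123}-e^{012}\wedge\mathsf F .$$
The Killing spinor equation is $\nabla_M\epsilon+\frac i8(G_5\cdot\Gamma)\Gamma_M\epsilon=0$. Take $\epsilon$ to be $H^{-1/8}$ times a constant 4d Weyl spinor times the transversely parallel spinor, with $i\Gamma^{0123}\epsilon=-\epsilon$. The terms containing $dH$ cancel as for ordinary D3 branes.

The remaining terms along $e^\mu$ and $e^3$ are proportional to $\mathsf F_{mn}\Gamma^{mn}\epsilon$. This vanishes because $\omega$ is primitive of type $(1,1)$. Along $e^m$ the remaining terms are
$$\tfrac14\mathsf F_{mn}\Gamma^n\left(\Gamma^3-i\Gamma^{012}\right)\epsilon=0 .$$
Thus four real supercharges are preserved. The Einstein equations follow from integrability and Poincaré invariance [20].

The Type IIB solution of [4] has this form. With $\tau=(r^6+r_*^6)^{1/3}$ and $3Rr_*=l^2$, it is
$$J=\tfrac12d(\tau\eta),\qquad \vartheta=d\phi-\frac{l^2r_*^3}{\tau^2}\,\eta,\qquad H=\frac{l^4}{\tau^2}.\tag{2.4}$$
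Here $\phi$ has period $2\pi R$, with orientation opposite to that of [4]. The radial coordinate of [4] is $\sqrt\tau$.

### 2.2 Deformed AdS$_5\times Y$ backgrounds

Let $T$ be a torus of Sasakian automorphisms that contains the flow of $\xi$. We call a pair $(\zeta,\sigma)$ *admissible* if:

- $\zeta\in\operatorname{Lie}T$ satisfies $\eta(\zeta)>0$ on $Y$ and $\mathcal L_\zeta\Omega=3i\Omega$;
- $\sigma$ is a $T$-invariant transverse Kähler form for the foliation of $Y$ by $\zeta$.

Put $\eta_\zeta=\eta/\eta(\zeta)$. For each $\zeta$, one possible choice is $\sigma=d\eta_\zeta$. The possible classes $[\sigma]$ form an open cone of dimension $b_2(Y)+1$. Define
$$\mathcal V=\frac12\int_Y\eta_\zeta\wedge\sigma^2,\qquad \mathcal W=\int_Y\eta_\zeta\wedge d\eta_\zeta\wedge\sigma .\tag{2.5}$$
Both are positive, and $\mathcal V$ is the master volume of [18].

Now take
$$M=Y\times\mathbb C,\qquad w=|w|e^{i\theta}\in\mathbb C,\qquad \phi=R\theta,\qquad V=R^{-1}\left(\partial_\theta-\tfrac13\zeta\right).$$
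Write $Y_0=Y\times\{0\}$ and $L=2\pi R$. From now on, *invariant* means invariant under $T\times U(1)_\theta$. Invariant functions are basic.

**The transverse structure.** The flow of $-I\zeta$ increases $\log r$ at the rate $\eta(\zeta)>0$. Hence there is a function $\rho$ on $C$ with $\rho=1$ on $Y=\{r=1\}$ and $(-I\zeta)\rho=\rho$.

Choose local holomorphic coordinates $(s,z_1,z_2)$ on $C$ with $\zeta=\partial_{\operatorname{Im}s}$. Then, for some functions $k$ and $g$ of $(z_1,z_2)$,
$$\log\rho=\operatorname{Re}s+k,\qquad \Omega=e^{3s}g\,ds\wedge dz_1\wedge dz_2,\qquad dd^ck=d\eta_\zeta>0 .$$
Send $(y,w)$, with $w\neq0$, to the point $p\in C$ obtained from $y$ by the shift $s\to s+\frac13\log w$. This identifies
$$M\setminus Y_0=(C\times\mathbb R_\phi)/\mathbb Z,\qquad (p,\phi)\sim\left(e^{2\pi\zeta/3}p,\ \phi+L\right).\tag{2.6}$$
In this description $V=\partial_\phi$ and $\rho^3=|w|$. The form $\Omega$ is preserved by the identification, and so is every $T$-invariant tensor on $C$.

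The functions $z_1$, $z_2$ and $z_3=we^{3s(y)}$ are annihilated by $V$. They give transverse charts on $M$ with holomorphic transition maps, and these charts are regular at $w=0$. In them,
$$\Omega=\tfrac13g\,dz_3\wedge dz_1\wedge dz_2,\qquad |w|^2=e^{6k}|z_3|^2,\qquad d^c\log|w|=d\theta+3\eta_\zeta,\tag{2.7}$$
where $\eta_\zeta$ is pulled back from the factor $Y$. So $\Omega$ extends over $Y_0$ without zeros.

We set $r=0$ on $Y_0$. The sets $\{r\le r_1\}\subset M$ are then compact. Finally, let $\beta$ be the harmonic form on $Y$ in the de Rham class of $\sigma$, pulled back radially to $C$. It is $O(r^{-2})$.

**Theorem.** *For every admissible $(\zeta,\sigma)$ and every $R>0$, equations (2.2) have a smooth solution on $Y\times\mathbb C$ with $H>0$. At large $r$,*
$$J=J_C+\beta+O(r^{-4}),\qquad \vartheta=d\phi-\frac{q\,l^3}{r^4}\,\eta+O(r^{-7}),\qquad H=\frac{l^4}{r^4}+O(r^{-6}),\tag{2.8}$$
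*where*
$$l^4=\frac{9R^2\,\mathcal W}{4\operatorname{Vol}Y},\qquad q=\frac{3R\,\mathcal V}{l^3\operatorname{Vol}Y}.\tag{2.9}$$

The background (2.1) is thus smooth on $\mathbb R^{1,2}\times Y\times\mathbb C$. It approaches AdS$_5\times Y$ with radius $l$, twisted as in (2.6). The next four subsections prove the theorem.

#### 2.2.1 A reference metric

We first build an invariant transverse Kähler form $J_0$ with
$$J_0^3=e^{f}\,\tfrac{3i}{4}\Omega\wedge\bar\Omega,\qquad f\ge0,\qquad f=O(r^{-4}).\tag{2.10}$$
The sign of $f$ will give the lower bound on the potential.

*Inner region.* Pull $\sigma$ back to $M$ and set $J_{\rm in}=\sigma+\Lambda\,dd^c|w|^2$. By (2.7),
$$dd^c|w|^2=2ie^{6k}Dz_3\wedge D\bar z_3+6|w|^2dd^ck,\qquad Dz_3=dz_3+6z_3\,\partial k .$$
So $J_{\rm in}$ is positive, and
$$J_{\rm in}^3\ge6i\Lambda e^{6k}\,\sigma^2\wedge dz_3\wedge d\bar z_3 .$$
The ratio of the right side to $i\Omega\wedge\bar\Omega$ is $\Lambda$ times a positive function on the compact manifold $Y$. Fix $\Lambda$ so large that $J_{\rm in}^3\ge\frac{3i}4\Omega\wedge\bar\Omega$ everywhere.

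On $C$, the form $J_{\rm in}-\beta$ is exact and of type $(1,1)$, by (F1). By (F2) and averaging over $T$, we can write $J_{\rm in}=\beta+dd^cP_{\rm in}$ with $P_{\rm in}$ invariant.

*Outer region.* By (F1), the eigenvalues of $\beta$ relative to $J_Y$ are $\pm\lambda(y)$. Let $\lambda_0=\max|\lambda|$. For $K>0$, let $\tau(r)$ be the largest root of
$$\tau^3-3\lambda_0^2\tau=r^6+K .$$
Then $\tau>\sqrt3\,\lambda_0$, $\tau\ge K^{1/3}$ and $\tau=r^2+O(r^{-2})$. Define $P_{\rm out}(r)$ by $rP_{\rm out}'=\tau/2$, and put
$$J_{\rm out}=\beta+dd^cP_{\rm out}=\beta+\tau J_Y+\tfrac12d\tau\wedge\eta .$$
This form is positive. Since $\tau'(\tau^2-\lambda_0^2)=2r^5$,
$$\frac{J_{\rm out}^3}{J_C^3}=\frac{\tau^2-\lambda^2}{\tau^2-\lambda_0^2}.$$
This ratio is at least one and equals $1+O(r^{-4})$.

*Gluing.* We have $P_{\rm out}(2)-P_{\rm out}(1)\ge\frac12K^{1/3}\log2$. For large $K$ we can therefore choose the additive constant so that $P_{\rm out}<P_{\rm in}-1$ near $r=1$ and $P_{\rm out}>P_{\rm in}+1$ near $r=2$.

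Let $m(x_1,x_2)$ be a regularised maximum [21]. It is smooth, convex and nondecreasing in each argument. It satisfies $m(x_1+c,x_2+c)=m(x_1,x_2)+c$ and equals $\max(x_1,x_2)$ when $|x_1-x_2|\ge1$. Set
$$J_0=\begin{cases}J_{\rm in},&r\le1,\\ \beta+dd^c\,m(P_{\rm in},P_{\rm out}),&1\le r\le2,\\ J_{\rm out},&r\ge2.\end{cases}$$
In the middle region, $J_0$ is at least a pointwise convex combination of $J_{\rm in}$ and $J_{\rm out}$. The function $\det^{1/3}$ is monotone and concave on positive Hermitian matrices, so $f\ge0$ there too. This proves (2.10). We also have $J_0=J_C+\beta+O(r^{-4})$.

#### 2.2.2 The Laplacian

Let $\chi$ be an invariant cutoff, equal to one near $Y_0$ and zero at large $r$. Define
$$\vartheta_0=R\left[d\theta-d^c(\chi\log|w|)\right].\tag{2.11}$$
By (2.7), this equals $-3R\eta_\zeta$ near $Y_0$, so it is smooth. It satisfies $\vartheta_0(V)=1$ and equals $d\phi$ at large $r$. Its derivative is basic, of type $(1,1)$ and compactly supported.

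Write $\langle r\rangle=\max(r,1)$. Let $C^{2,\alpha}_{-\delta}$ be the space of invariant functions with the usual scale-invariant Hölder norm of weight $r^{-\delta}$ on the cone. On the compact core we use finitely many transverse charts. Define $C^{0,\alpha}_{-\delta}$ in the same way.

**Lemma 1.** *Let $J=J_C+O(r^{-2})$ be an invariant transverse Kähler form, and let $0<\delta<4$. There is a positive invariant function $h$, comparable to $\langle r\rangle^{-\delta}$, with $\nabla_J^2h\le-\langle r\rangle^{-\delta-2}$. Moreover, $\nabla^2_J:C^{2,\alpha}_{-\delta}\to C^{0,\alpha}_{-\delta-2}$ is an isomorphism.*

*Proof.* The field $V$ is a unit Killing vector of the Riemannian metric $\vartheta_0^2+g_J$. So on invariant functions, $\nabla_J^2$ is the Laplacian of this metric. Dirichlet problems on $\{r\le r_1\}$ with invariant data have unique solutions, which are therefore invariant.

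We have $\nabla_J^2r^{-\delta}=-\delta(4-\delta)r^{-\delta-2}(1+o(1))$. Choose $r_1$ so that this is negative for $r\ge r_1$.

Let $h_1$ be a concave nondecreasing function of $r^{-\delta}$, equal to $r^{-\delta}$ for $r\ge2r_1$ and constant for $r\le r_1$. It is superharmonic everywhere. By cutting off a Dirichlet solution, we also find a compactly supported invariant $h_2$ with $\nabla_J^2h_2=-1$ on $\{r\le2r_1\}$. Then $h=Ah_1+h_2$ has the stated properties for large $A$.

Given a source in $C^{0,\alpha}_{-\delta-2}$, solve the Dirichlet problem with zero boundary values on an exhaustion of $M$. By the maximum principle, the solutions are bounded by a fixed multiple of $h$. Schauder estimates, in the charts and on rescaled balls of the cone, give a limit in $C^{2,\alpha}_{-\delta}$. The maximum principle also gives injectivity. ∎

#### 2.2.3 The transverse Calabi-Yau metric

For $t\in[0,1]$ consider
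$$J_t=J_0+dd^cu_t>0,\qquad J_t^3=e^{-tf}J_0^3,\qquad u_t\in C^{2,\alpha}_{-2}.\tag{2.12}$$
At $t=0$ we have the solution $u_0=0$. By elliptic regularity, any solution is smooth and $O(r^{-2})$. The linearisation is a positive multiple of $\nabla^2_{J_t}$, so Lemma 1 with $\delta=2$ shows that the set of solvable $t$ is open.

To show that this set is closed, we prove estimates that are uniform in $t$. All the local computations take place in transverse charts, where they are the usual ones for Kähler threefolds.

*Lower bound.* Equation (2.12) can be written as
$$dd^cu_t\wedge\left(J_t^2+J_t\wedge J_0+J_0^2\right)=\left(e^{-tf}-1\right)J_0^3 .\tag{2.13}$$
The left side is a linear elliptic operator acting on $u_t$, with no zeroth-order term. The right side is nonpositive. Since $u_t\to0$ at infinity, the strong maximum principle gives $u_t\ge0$.

*Upper bound.* The arithmetic-geometric mean inequality gives
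$$3+\nabla^2_{J_0}u_t\ge3e^{-tf/3}\ge3-f .$$
Hence $\nabla^2_{J_0}u_t\ge-c\langle r\rangle^{-4}$. Comparison with the barrier of Lemma 1 for $J_0$ gives
$$0\le u_t\le c'\langle r\rangle^{-2}.\tag{2.14}$$

*Second derivatives.* The curvature of $J_0$ and the derivatives of $f$ are bounded, and $\operatorname{tr}_{J_0}J_t$ is bounded below. The Aubin-Yau inequality [22] therefore gives a uniform constant $c_1$ with
$$\nabla^2_{J_t}\log\operatorname{tr}_{J_0}J_t\ge-c_1\operatorname{tr}_{J_t}J_0-c_1 .$$
Put $Q=\log\operatorname{tr}_{J_0}J_t-(c_1+1)u_t$. Using $\nabla^2_{J_t}u_t=3-\operatorname{tr}_{J_t}J_0$, we get
$$\nabla_{J_t}^2Q\ge\operatorname{tr}_{J_t}J_0-c_2 .$$
At infinity $Q\to\log3$. So either $Q\le\log 3$ everywhere, or $Q$ attains a maximum. At a maximum, $\operatorname{tr}_{J_t}J_0\le c_2$, and therefore
$$\operatorname{tr}_{J_0}J_t\le(\operatorname{tr}_{J_t}J_0)^2\,J_t^3/J_0^3\le c_2^2 .$$
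Together with (2.14), this bounds $\operatorname{tr}_{J_0}J_t$ everywhere. The volume ratio is bounded below, so $J_t$ is uniformly equivalent to $J_0$.

*Higher derivatives.* The complex Evans-Krylov theorem [23] gives an interior $C^{2,\alpha}$ bound for a Monge-Ampère equation with smooth positive right side, in terms of bounds on the potential and its Laplacian. We apply it in the charts of the core. We also apply it on balls of radius proportional to $r$ in the cone, after dividing the metric and the potential by $r^2$.

Bootstrapping bounds the rescaled coefficients of (2.13) with all their derivatives. On such a ball, both $u_t/r^2$ and $e^{-tf}-1$ have size $r^{-4}$. Schauder estimates for (2.13) then give $u_t=O(r^{-2})$, uniformly in $t$.

The set of solvable $t$ is thus closed. The form $J=J_1$ solves the first equation in (2.2) and has the expansion in (2.8). Near $Y_0$ it differs from $\sigma$ by $dd^c$ of a smooth invariant function.

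#### 2.2.4 Fibration, warp factor and charges

**Lemma 2.** *If $v$ is a decaying invariant function with $\nabla_J^2v=O(r^{-9})$, then $v=c\,r^{-4}+O(r^{-6})$ for a constant $c$.*

*Proof.* Suppose first that $v=O(r^{-\delta})$ for some $\delta>0$, and that the cone Laplacian of $v$ is $O(r^{-6-\varepsilon})$, with $\varepsilon>0$ and $\varepsilon\ne2$. Integrating the radial equation shows that the average of $v$ over $Y$ is $cr^{-4}+O(r^{-4-\varepsilon})$.

Let $n(r)$ be the $L^2(Y)$ norm of $v$ minus its average. By (F3), wherever $n>0$,
$$n''+\frac5rn'-\frac{12}{r^2}n\ge-c'r^{-6-\varepsilon}.$$
For suitable large constants, a supersolution is $Ar^{-4-\varepsilon}$ if $\varepsilon<2$, and $Ar^{-6}-A'r^{-4-\varepsilon}$ if $\varepsilon>2$. Comparison and interior estimates give
$$v=cr^{-4}+O\big(r^{-4-\min(\varepsilon,2)}\big).$$

Now let $v$ be as in the lemma. Lemma 1 and the maximum principle give $v=O(r^{-7/2})$. Since $J-J_C=O(r^{-2})$, the previous step applies with $\varepsilon=3/2$. So $v=cr^{-4}+v_1$ with $v_1=O(r^{-11/2})$.

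Primitivity of $\beta$ implies $dd^c(r^{-4})\wedge J_C\wedge\beta=0$, and hence $\nabla_J^2r^{-4}=O(r^{-10})$. The cone Laplacian of $v_1$ is therefore $O(r^{-9})$. Applying the first step with $\varepsilon=3$ finishes the proof. ∎

Use Lemma 1 to solve $\nabla_J^2\psi=-\operatorname{tr}_Jd\vartheta_0$, and set $\vartheta=\vartheta_0+d^c\psi$. Then $\omega=d\vartheta$ is basic, primitive and of type $(1,1)$. Lemma 2 gives $\psi=cr^{-4}+O(r^{-6})$. This is the expansion of $\vartheta$ in (2.8), with $ql^3=4c$.

It follows that $|\omega|^2=O(r^{-12})$, so Lemma 1 gives a decaying solution of $\nabla_J^2H=-|\omega|^2$. The restriction of $\omega$ to $Y_0$ has basic class $-3R[d\eta_\zeta]\neq0$. Hence $\omega$ is not identically zero, and the strong maximum principle gives $H>0$. Lemma 2 gives the expansion of $H$.

It remains to find the constants. The five-forms $\mathcal F$ and $\vartheta\wedge J^2$ are closed. We integrate each over $Y_0$ and over the homologous cycle at $\phi=0$ and large constant $r$.

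On $Y_0$ all basic five-forms vanish, including $*dH$. By Stokes' theorem we may also replace $(\vartheta,J,\omega)$ there by $(-3R\eta_\zeta,\ \sigma,\ -3R\,d\eta_\zeta)$. At infinity we use (2.8). The result is
$$-\int\mathcal F=9R^2\mathcal W=4l^4\operatorname{Vol}Y,\qquad -\frac12\int\vartheta\wedge J^2=3R\,\mathcal V=ql^3\operatorname{Vol}Y .\tag{2.15}$$
This is (2.9), and the theorem is proved. ∎

Flux quantisation reads $4l^4\operatorname{Vol}Y=(2\pi)^4g_s\alpha'^2N$, and it fixes the scale of $\sigma$. The replacement $(J,\vartheta,H)\to(\kappa J,\vartheta,H/\kappa)$ multiplies $\sigma$ and $l^4$ by $\kappa$, and the ten-dimensional metric by $\sqrt\kappa$. Each solution is therefore weakly curved at large $g_sN$.

The scale-invariant combination of (2.5) is
$$\hat a=4\pi^3N^2\,\frac{\mathcal V}{\mathcal W^2}.\tag{2.16}$$
In terms of the central charge $a=\pi^3N^2/(4\operatorname{Vol}Y)$, equation (2.9) becomes
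$$q=\frac{l^5}{27R^3}\,\frac{\hat a}{a}.\tag{2.17}$$
For $\zeta=\xi$ and $\sigma=r_*^2J_Y$ we get $\hat a=a$, $3Rr_*=l^2$ and $q=r_*^3/l$, in agreement with (2.4).

### 2.3 Toric backgrounds

Let $Y$ be toric, with toric vectors $v_1,\dots,v_d\in\mathbb Z^3$ whose first component is $1$. Order them so that $\det(v_i,v_j,v_k)>0$ for $i<j<k$. Let $S_i\subset Y$ be the three-cycle fixed by $v_i$. Choose any
$$\Delta_i>0,\qquad \sum_{i=1}^d\Delta_i=2,\tag{2.18}$$
and put
$$\zeta=\frac32\sum_i\Delta_iv_i,\qquad E_i=\Delta_i\,v_i\times\zeta .\tag{2.19}$$

The vector $\zeta$ lies inside the cone spanned by the $v_i$ and has first component $3$. It therefore meets the conditions of Section 2.2. The $E_i$ sum to zero. They are the consecutive edges of a convex polygon $P\subset\zeta^\perp$ whose inward normals are the $v_i$.

Delzant's Kähler reduction of $\mathbb C^d$, which does not require $\zeta$ to be rational [24,18], gives a transverse Kähler form $\sigma$ on $Y$ with moment polygon $P$. The theorem then provides a soliton for every point of (2.18).

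To evaluate (2.5), use action-angle coordinates with $y\in P$ and angles $\varphi$ of period $2\pi$. Then $\sigma=dy\cdot\wedge\,d\varphi$. The angular part of $\eta_\zeta$ is $\nu\cdot d\varphi$, where $\nu\cdot\zeta=1$ everywhere and $\nu\cdot v_i=0$ on $S_i$. On $S_i$ we have $\nu\times E_i=\Delta_iv_i$, which gives
$$\int_{S_i}\eta_\zeta\wedge\sigma=(2\pi)^2\Delta_i .\tag{2.20}$$
The basic class $3[d\eta_\zeta]$ is $2\pi$ times the basic first Chern class, and the latter is dual to $\sum_iS_i$ [18,19]. Hence $\mathcal W=\frac23(2\pi)^3$.

Similarly, $\mathcal V/(2\pi)^3$ is the area of $P$, normalised so that two vectors with cross product $\zeta$ span unit area. Since $E_i\times E_j=\Delta_i\Delta_j\det(\zeta,v_i,v_j)\,\zeta$, the shoelace formula gives
$$\frac{\mathcal V}{(2\pi)^3}=\frac12\sum_{i<j}\Delta_i\Delta_j\det(\zeta,v_i,v_j)=\frac34\sum_{i<j<k}\det(v_i,v_j,v_k)\,\Delta_i\Delta_j\Delta_k .$$
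In the last step we inserted (2.19). Each triple then occurs three times, with signs $+,+,-$. Thus
$$\hat a=\frac{27N^2}{32}\sum_{i<j<k}\det(v_i,v_j,v_k)\,\Delta_i\Delta_j\Delta_k .\tag{2.21}$$
This is the large-$N$ trial central charge $\frac9{32}\operatorname{Tr}R_\Delta^3$ of the quiver [25]. The algebraic relation between the master volume and the trial central charge is known from [26]. Here it determines a coefficient in a smooth ten-dimensional solution.

For $T^{1,1}$ and for every $Y^{p,q}$, the simplex (2.18) is a tetrahedron. The background of [4] is one interior point. The $T^{1,1}/\mathbb Z_2$ solution of [9] is, locally, the segment $\zeta=\xi$ in the tetrahedron of $T^{1,1}$.

## 3 Field theory and observables

### 3.1 Comments on the dual QFTs

By (2.8), the relative corrections to AdS$_5\times Y$ are $O(r^{-2})$, with no logarithm at that order. This is the fall-off of dimension-two VEVs. The dual is the undeformed SCFT on $\mathbb R^{1,2}\times S^1$, coupled to a flat connection. The circle is contractible in the bulk, so the spin structure is antiperiodic.

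The mesonic holonomy is the twist $e^{2\pi\zeta/3}$ in (2.6). The baryonic holonomy is measured by the phase of a wrapped D3 brane that goes around the circle. For a $T$-invariant three-cycle $S$, this phase is determined by the flux through $S\times\mathbb C$.

Since $V$ is tangent to $S\times\mathbb C$, basic five-forms vanish there, and $\mathcal F=-d\phi\wedge d(\vartheta\wedge J)$ away from $w=0$. We integrate over $\phi$ and apply Stokes' theorem in the radial direction. The term at infinity vanishes by (2.8). With a suitable orientation, we obtain
$$\int_{S\times\mathbb C}\mathcal F=6\pi R^2\int_S\eta_\zeta\wedge\sigma .\tag{3.1}$$

By (2.15), a flux $9R^2\mathcal W$ corresponds to $N$ units. In the toric case, (2.20) then shows that the baryon on $S_i$ acquires the phase $e^{i\pi N\Delta_i}$. The holonomy is therefore $e^{i\pi R_\Delta}$, where $R_\Delta$ is the trial R-symmetry with charges $\Delta_i$. The parameters in (2.18) are exactly the Wilson lines of the field theory.

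### 3.2 Observables

#### 3.2.1 The R-current

The graviphoton enters the metric through $l^2(\eta+\mathcal A/l)^2$. Comparing with (2.8) gives $\mathcal A=-q\,r^{-2}d\phi+\dots$. No other Killing direction of $Y$ appears at this order.

We use the standard dictionary. The Maxwell term is $-\frac{3}{64\pi G_5}(d\mathcal A)_{\mu\nu}(d\mathcal A)^{\mu\nu}$ [5], the R-symmetry gauge field is $3\mathcal A/(2l)$, and $a=\pi l^3/(8G_5)$. Varying the action gives a current of magnitude $q/(4\pi G_5l^2)$, whose sign depends on the orientation of the circle. From (2.17),
$$|\langle j_\phi\rangle|=\frac{16\pi}{27}\,\frac{\hat a}{L^3}.\tag{3.2}$$
For toric quivers this is $\pi\operatorname{Tr}R_\Delta^3/(6L^3)$.

**The solution of [4] is the unique maximum.** The transverse Hodge index theorem [27] gives
$$\mathcal W^2\ge16\,\mathcal V\operatorname{Vol}(\zeta),\qquad \operatorname{Vol}(\zeta)=\frac18\int_Y\eta_\zeta\wedge(d\eta_\zeta)^2,$$
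with equality only if $[\sigma]\propto[d\eta_\zeta]$. Volume minimisation [28] gives $\operatorname{Vol}(\zeta)\ge\operatorname{Vol}Y$, with equality only if $\zeta=\xi$. So for every $Y$, toric or not, $0<\hat a\le a$. Equality holds only for the data of [4].

**Two checks.** For $S^5$, equations (2.17) and (2.21) give $q=l^5\Delta_1\Delta_2\Delta_3/(8R^3)$. The explicit solutions of [7] have $|q|=l^2|\mu_1\mu_2\mu_3|$, by their equations (2.27) and (2.41). Their Wilson lines are $|\mu_i|=l\Delta_i/(2R)$, so the two results agree.

The second check is at zero coupling, with trivial gauge holonomy. A complex boson with periodicity $e^{2\pi ix}$, $0\le x\le1$, has Casimir energy density $2\pi^2B_4(x)/(3L^4)$, where $B_n$ is a Bernoulli polynomial. A Weyl fermion with the same periodicity contributes the opposite amount.

A chiral multiplet of charge $\Delta$ has $x=\Delta/2$, and the R-charges of its two components differ by one. Differentiating with respect to the R-symmetry gauge field gives
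$$\frac{4\pi}{3L^3}B_3(\Delta/2)=\frac{\pi}{6L^3}\left[(\Delta-1)^3-(\Delta-1)\right].$$
Vector multiplets contribute zero. The total is $\pi(\operatorname{Tr}R_\Delta^3-\operatorname{Tr}R_\Delta)/(6L^3)$, which agrees with (3.2) at order $N^2$. The same combination of anomalies controls the Cardy-like limit in [1]. We use this agreement only as a check and do not claim a non-renormalisation theorem.

#### 3.2.2 Wilson loops

The function $H$ is positive and decays, so it attains a maximum $H_{\max}$. The energy of a static string is $1/(2\pi\alpha')$ times its length in the metric
$$H^{-1}(d\vec x^{\,2}+\vartheta^2)+g_J .$$
Place its endpoints at $r=r_{\rm UV}$, a distance $D\ge R$ apart in $\mathbb R^2$, and allow any motion in the internal space. We show that the minimal energy satisfies
$$2\pi\alpha'E=2r_{\rm UV}+H_{\max}^{-1/2}\,D+O(1),\tag{3.3}$$
uniformly in $D$ and in large $r_{\rm UV}$.

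For the upper bound, take a string that descends radially, runs along a maximum of $H$ and returns.

For the lower bound, let $H_1$ be any upper bound for $H$ along the string. By Cauchy-Schwarz, the line element is at least
$$H_1^{-1/2}|d\vec x|+(1-H/H_1)\,ds_J .$$
Fix $r_1$ large. For $r\ge r_1$ we have $H\le2l^4/r^4$ and $ds_J\ge(1-cr^{-2})|dr|$. Let $r_0$ be the smallest radius that the string reaches.

If $r_0\le r_1$, the choice $H_1=H_{\max}$ gives the bound directly. If $r_0>r_1$, the choice $H_1=2l^4/r_0^4$ shows that the length is at least
$$2r_{\rm UV}+\frac{r_0^2D}{\sqrt2\,l^2}-3r_0-c' .$$
For $r_1$ large enough, this exceeds $2r_{\rm UV}+H_{\max}^{-1/2}D-c'$. This proves (3.3). Every background confines, with string tension $1/(2\pi\alpha'\sqrt{H_{\max}})$.

#### 3.2.3 The spin-two gap

Spin-two fluctuations obey the massless scalar equation in ten dimensions [29]. Their masses are therefore governed by the Rayleigh quotient
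$$m^2=\frac{\int_M\left(|\nabla_\perp\Phi|^2+H|V\Phi|^2\right)}{\int_MH|\Phi|^2}.$$
Here $\nabla_\perp$ is the gradient along $\ker\vartheta$, and the measure is that of $\vartheta^2+g_J$. We impose no symmetry on $\Phi$.

By Lemma 1 with $\delta=2$, there is a bounded invariant $G>0$ with $\nabla_J^2G=-H$. For compactly supported $\Phi$, integration by parts gives
$$\int_M|\nabla_\perp\Phi|^2=\int_MG^2\left|\nabla_\perp(\Phi/G)\right|^2+\int_M\frac HG|\Phi|^2 .$$
Hence
$$m^2\ge\frac1{\max G}>0\tag{3.4}$$
for all Kaluza-Klein charges. The same bound holds for the axio-dilaton. We have not analysed the other fluctuation sectors.

#### 3.2.4 Other observables

By (2.15), the cycle $Y_0$ carries all $N$ units of five-form flux. The probe argument of [4] therefore applies throughout the family. A D7 brane on $\mathbb R^{1,2}\times Y_0$ has a Chern-Simons term of level $N$, for all values of the Wilson lines.

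We have considered only fillings with topology $Y\times\mathbb C$. Equation (2.1) may also give fillings with several compact five-cycles, which would describe other vacua of the same compactification. Their construction, and the analogous problem for the Type IIA families of [4], remain open here.
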